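\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\db}{\bar\partial}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\noindent{\Large\bf Self-dual deformations of a Diophantine torus are nonlinear plane waves}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We study Ricci-flat K\"ahler metrics of signature $(++--)$ on complex $2$-tori, that is, periodic solutions of the hyperbolic complex Monge-Amp\`ere equation. We show that every complex torus carries non-flat metrics of this kind, which answers a question of Kamada. Our main result is a classification. In a K\"ahler class satisfying a Diophantine condition, every Ricci-flat metric in the connected component of the flat one is an explicit nonlinear superposition of plane waves, with one periodic profile for each null line of the dual lattice. The amplitudes need not be small. If there is no null line, the flat metric is isolated. Four waves give a compact Ricci-flat four-manifold in closed form with no Killing vectors. The proof rests on the recursion operator for symmetries: its resolvent inverts the symmetry condition, and its powers recover the profiles from the metric.
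\end{abstract}
PACS numbers: 04.20.Jb, 02.40.Ky\\
AMS classification scheme numbers: 53C50, 53C26, 32W20, 37K10

\section{Introduction}

In \cite{nsky} Nutku, Sheftel, Kalayci and Yaz{\i}c{\i} found real recursion operators for the complex Monge-Amp\`ere equation ($CMA$), elliptic or hyperbolic, and derived from them its Lax pairs and multi-Hamiltonian structure. Their results are local. Here we apply the recursion operator to a global question, the indefinite analogue of Calabi's problem: to find the Ricci-flat metrics in a given K\"ahler class on a complex $2$-torus. A positive class contains only the flat metric. In signature $(++--)$ the equation is ultra-hyperbolic, Calabi's uniqueness argument fails and small divisors appear. Petean \cite{pet} found non-flat solutions, of pp-wave type, on products of elliptic curves. Kamada \cite{kam} showed that a compact neutral hyper-K\"ahler surface is a complex torus or a primary Kodaira surface (see also \cite{dgmy}) and asked about non-flat metrics on the other tori. This is recorded as an open problem in \cite[\S 6.3]{dw}. To our knowledge, no family of non-flat solutions has been shown to contain all the nearby solutions in its class.

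Kamada's question turns out to have a short answer, since one plane wave in a suitable class suffices. The main work of this paper is the converse statement. Under the Diophantine condition (\ref{dio}), superpositions of plane waves form an open and closed subset of the space of all smooth solutions. Thus they exhaust the connected component of the flat metric. We do not decide whether there are solutions of another kind in other components.

In section \ref{sec-cma} we set up $CMA$ on a torus together with its Lax pair and recursion operator. In section \ref{sec-waves} we construct periodic superpositions of plane waves. In section \ref{sec-lax} we transform their Lax pair into that of a single wave. In section \ref{sec-res} we use this to study the resolvent of the recursion operator and obtain an estimate for the symmetry condition. In section \ref{sec-class} we prove the classification. In section \ref{sec-tori} we show that the Diophantine condition is generic, answer Kamada's question and give metrics without Killing vectors.

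\section{Complex Monge-Amp\`ere equation on a torus and its recursion operator}
\label{sec-cma}

Let $X=\mathbb C^2/\Lambda$. All functions are smooth, $\|\cdot\|_n$ is the $C^n$ norm, and a function on $\mathbb C^2$ is called periodic if it is $\Lambda$-periodic. Fix a real $(1,1)$-class whose constant representative $\omega_0$ has signature $(1,1)$. In suitable linear coordinates
\[
\omega_0=dz^1\wedge d\bar z^2+d\bar z^1\wedge dz^2,\qquad
\Omega=dz^1\wedge dz^2,\qquad \omega_0^2=-2\,\Omega\wedge\bar\Omega .
\]
Every real $(1,1)$-form in the class is $\omega=\omega_0+i\partial\db u$, where $u$ is real, periodic and of mean zero. If $\omega$ is a Ricci-flat K\"ahler form, then $\log|\omega^2/\omega_0^2|$ is pluriharmonic and hence constant. So the Einstein equations become the hyperbolic $CMA$
\begin{equation}\label{cma}
(\omega_0+i\partial\db u)^2=\omega_0^2 .
\end{equation}
The forms $\omega,\Omega$ are then parallel, so the metric is neutral hyper-K\"ahler. We denote by $\cM$ the set of solutions, with the $C^\infty$ topology.

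Write $z=\xi_0+i\xi_1$ with $\xi_0,\xi_1\in\mathbb R^2$, and put $\xi(\la)=\xi_0+\la\xi_1$ and $\vol=d\xi_0^1\wedge d\xi_0^2\wedge d\xi_1^1\wedge d\xi_1^2$. Following Gindikin \cite{gin} we collect the parallel forms into
\begin{equation}\label{Sigma}
\Sigma(\la)=a^2\Omega+ab\,\omega+b^2\bar\Omega,\qquad
a=\frac{1-i\la}{2},\quad b=\frac{1+i\la}{2}.
\end{equation}
For $u=0$ this is $d\xi^1(\la)\wedge d\xi^2(\la)$. For any solution
\begin{equation}\label{wedge}
\Sigma(\la)\wedge\Sigma(\la')=(\la-\la')^2\,\vol .
\end{equation}
Thus $\Sigma(\la)$ is closed, decomposable and nowhere zero. Its kernel $D_\la$ is an involutive complex distribution of rank two, spanned by the Lax pair. It depends holomorphically on $\la\in\mathbb{CP}^1$, where near infinity we use $\Sigma/\la^2$. We have $D_i=T^{0,1}X$ and $D_{-i}=T^{1,0}X$.

The symmetry condition for (\ref{cma}) is $\Box w=0$, where $\Box w\,\vol=i\partial\db w\wedge\omega$. The recursion operator $\cR$ sends a symmetry $w$ to its partner \cite{dm,mns}:
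\begin{equation}\label{rec}
\db(\cR w)\wedge\Omega=-\partial w\wedge\omega .
\end{equation}
Up to normalization and the choice of an inverse of $\db$, its real and imaginary parts are the two real recursion operators of \cite{nsky}. On $X$ we define it for any $u$ and any $w$ with periodic differential as follows. Let $\alpha$ be the $(0,1)$-form with $\alpha\wedge\Omega=-\partial w\wedge\omega$, and let $c\cdot d\bar z$ be its mean. Then $\cR w=c\cdot\bar z+E\alpha$, where $E=\Delta^{-1}\db^*$ is the Hodge left inverse of $\db$ for a flat positive metric. This agrees with (\ref{rec}) whenever that equation is solvable. Stokes' theorem shows that $\cR z-\bar z$ and $\cR^nz$, $n\ge2$, are periodic of mean zero. They are continuous polynomial functions of $u\in C^\infty(X)$.

The resolvent of $\cR$ is described by the equation
\begin{equation}\label{res}
d\psi=\partial w\quad\mbox{on } D_\la .
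\end{equation}
Indeed, with $\zeta=b/a$ the $(2,1)$-part of $(d\psi-\partial w)\wedge\Sigma=0$ says that $(1-\zeta\cR)(w-\psi)=w$ up to a constant. The compatibility condition of (\ref{res}) is the symmetry condition, because
\begin{equation}\label{comp}
d\bigl(\partial w\wedge\Sigma(\la)\bigr)=iab\,\Box w\,\vol .
\end{equation}

Let $\Gamma$ be the lattice of real linear functions $k$ with $k(\Lambda)\subset2\pi\mathbb Z$. With $\ip{s}{v}=s^1v^2-s^2v^1$ we write
\[
k=\ip{s}{\xi_0}+\ip{s'}{\xi_1},\qquad Q(k)=\ip{s'}{s}.
\]
Up to a constant factor, $Q$ is the flat metric on covectors. Let $B$ be its symmetric bilinear form. After a rotation $z\to e^{i\theta}z$, which preserves $\omega_0$, we may assume that $s\ne0$ for each of the countably many nonzero null vectors of $\Gamma$. These vectors then have the form
\begin{equation}\label{null}
k_j=\ip{s_j}{\xi(\la_j)},\quad \la_j\in\mathbb R,\qquad
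2B(k_j,k_m)=(\la_j-\la_m)\ip{s_j}{s_m}.
\end{equation}

We call the class {\it Diophantine} if the null vectors of $\Gamma$ fill finitely many lines $\mathbb Zk_1,\dots,\mathbb Zk_N$, $N\ge0$, and for some $\gamma,\tau>0$ all nonzero $l\in\Gamma$ satisfy
\begin{equation}\label{dio}
|Q(l)|\ge\gamma|l|^{-\tau}\ \mbox{ if } l\notin\textstyle\bigcup_j\mathbb Zk_j,
\qquad
|B(k_j,l)|\ge\gamma|l|^{-\tau}\ \mbox{ if } l\notin\mathbb Zk_j .
\end{equation}
The numbers $\la_j$ are then distinct, by (\ref{null}).

\section{Superposition of plane waves}
\label{sec-waves}

In this section and the next, $k_1,\dots,k_N\in\Gamma$ are any primitive null vectors (\ref{null}) with distinct $\la_j$. Condition (\ref{dio}) is not needed. Take a second copy of $\mathbb R^4/\Lambda$ with coordinates $x=(x_0,x_1)$, and real $2\pi$-periodic functions $f_1,\dots,f_N$ of mean zero, the profiles. Suppose that real functions $R_j(x)$, with $R_j-k_j(x)$ periodic, solve
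\begin{equation}\label{phase}
R_j=k_j(x)+\sum_m C_{jm}f_m(R_m),\qquad
C_{jm}=\frac{\ip{s_j}{s_m}}{\la_j-\la_m},\quad C_{jj}=0 .
\end{equation}
For profiles that are small in $C^1$, such phases exist by the contraction principle. Put
\begin{equation}\label{mu}
\varphi_j=f_j(R_j),\qquad
\mu(\la)=x(\la)+\sum_j\frac{s_j\varphi_j}{\la-\la_j}.
\end{equation}
Equation (\ref{phase}) says that $R_j$ is the value of $\ip{s_j}{\mu(\la)}$ at $\la_j$. Local solutions of this kind are known from the dressing method of Bogdanov and Konopelchenko \cite{bk} and are related to the hydrodynamic reductions of Ferapontov and Pavlov \cite{fp}. We need their global properties.

The form $d\mu^1\wedge d\mu^2$ has no double poles, and its residue at $\la_j$ is $d\varphi_j\wedge dR_j=0$. So it is a polynomial in $\la$, and expansion at infinity gives
\begin{equation}\label{S}
S(\la)=d\mu^1\wedge d\mu^2=dx^1(\la)\wedge dx^2(\la)+\sum_j d\varphi_j\wedge\ip{s_j}{dx_1}.
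\end{equation}
Since $S\wedge S=S\wedge\partial_\la S=0$, we have
\[
S(\la)\wedge S(\la')=(\la-\la')^2\,S(\la)\wedge dx_1^1\wedge dx_1^2=(\la-\la')^2\,\vol .
\]
Therefore the map $x\mapsto z=\mu(i)$ preserves volume. It is homotopic to the identity of $\mathbb R^4/\Lambda$, so it is a diffeomorphism, and we use it to identify the two tori. Then $S(i)=\Omega$, and $S$ has the form (\ref{Sigma}) with a real closed $\omega$ in the class of $\omega_0$. The identity $S\wedge S=0$ gives $\omega\wedge\Omega=0$ and (\ref{cma}). We have obtained a solution $u\in\cM$. We denote the set of all solutions obtained in this way by $\cW$.

The linearization of (\ref{phase}) with respect to $R$ is automatically invertible. To see this, suppose that $v_j=\sum_mC_{jm}f'_m(R_m)v_m$ at some point, and put
\[
\chi(\la)=\sum_j\frac{s_jf_j'v_j}{\la-\la_j},
\]
so that $v_j$ is the value of $\ip{s_j}{\chi}$ at $\la_j$. For a tangent vector $V$, the function $\ip{\chi}{d\mu(V)}$ has no double poles, and its residues $f_j'v_j\,dR_j(V)-v_jf_j'\,dR_j(V)$ vanish. If $dx_1(V)=0$, it tends to zero at infinity and so vanishes identically. For such $V$ and large $\la$ the vectors $d\mu(V)$ span the plane. Hence $\chi=0$ and $v=0$.

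By the implicit function theorem, any solution of (\ref{phase}) can therefore be continued to all nearby profiles, giving a map $f\mapsto u(f)$. This map is built from an implicit function, the inverse of a diffeomorphism, compositions and fixed linear operators. So for each $n$ it is twice continuously differentiable from $C^{n'}$ to $C^n$ when $n'$ is large.

If the $k_j$ are linearly independent, the admissible profiles are exactly those with
\begin{equation}\label{adm}
\det\bigl(\delta_{jm}-C_{jm}f'_m(r_m)\bigr)\ne0\quad\mbox{for all } r\in\mathbb R^N .
\end{equation}
The condition is necessary because the map $R$ to the $N$-torus is homotopic to $k$ and hence onto. It is sufficient, and the phases are unique, because it makes $r\mapsto r-Cf(r)$ a diffeomorphism of $\mathbb R^N$. The range of each $f_m'$ is an interval containing zero, so the set (\ref{adm}) is star-shaped and in this case $\cW$ is connected.

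Finally we compute the derivative of $u(f)$. Let $\delta f_j=F_j'$ with $F_j$ periodic, and take all variations at fixed $z$. The $1$-form $\theta=\ip{\delta\mu}{d\mu}$ satisfies $d\theta=\delta\Sigma=\frac14(1+\la^2)\,\delta\omega$. It is $O(\la^2)$ at infinity, vanishes at $\la=\pm i$, and has simple poles with residues $\delta\varphi_j\,dR_j-\delta R_j\,d\varphi_j=dF_j(R_j)$. Thus
\[
\frac{\theta}{1+\la^2}=\eta+\sum_j\frac{dF_j(R_j)}{(1+\la_j^2)(\la-\la_j)},
\qquad \delta\omega=4\,d\eta ,
\]
with $\eta$ real and independent of $\la$. At $\la=i$ the left-hand side has type $(1,0)$, so $\eta^{0,1}=\sum_j(\la_j+i)(1+\la_j^2)^{-2}\,\db F_j(R_j)$. It follows that
\begin{equation}\label{var}
u'(f)\,\delta f=\sum_j\frac{8F_j(R_j)}{(1+\la_j^2)^2}+\mathrm{const}.
\end{equation}

\section{Reduction of the Lax pair to a single wave}
\label{sec-lax}

Fix $u\in\cW$ and an index $j$, and let $U_j=\mathbb{CP}^1\setminus\{\la_m:m\ne j\}$. For $\la\in U_j$ we shall remove all the other waves from $D_\la$ by a real change of variables. The real affine function
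\[
e_m(\sigma)=\frac{\la+\bar\la-\la_m-\sigma}{|\la-\la_m|^2}
\]
takes the value $1/(\la-\la_m)$ at $\sigma=\la$. Define $y=(y_0,y_1)$, with $y(\sigma)=y_0+\sigma y_1$, by
\begin{align}
\rho&=k_j(x)+\sum_{m\ne j}\ip{s_j}{s_m}\,\varphi_m\,e_m(\la_j),\nonumber\\
y(\sigma)&=x(\sigma)+\sum_{m\ne j}s_m\varphi_m\,e_m(\sigma)
+s_j\bigl[f_j(R_j)-f_j(\rho)\bigr]e_j(\sigma).\label{y}
\end{align}
Then $y-x$ is periodic, $k_j(y)=\rho$ and
\begin{equation}\label{one}
\mu(\la)=y(\la)+\frac{s_jf_j(k_j(y))}{\la-\la_j}.
\end{equation}
From (\ref{phase}) we find
\[
R_j-\rho=|\la-\la_j|^2\sum_{m\ne j}\frac{C_{jm}\varphi_m}{|\la-\la_m|^2}.
\]
So the apparent singularity of (\ref{y}) at $\la_j$ cancels. The $e_m$ are also smooth at $\la=\infty$. Hence $y$ is smooth in $(x,\la)$ for all $\la\in U_j$.

The right-hand side of (\ref{one}) is the function (\ref{mu}) of a single wave. So the map $x\mapsto y$ pulls back the form $S(\la)$ of that wave to $\Sigma(\la)$. For non-real $\la$ it preserves volume, by (\ref{wedge}) with $\la'=\bar\la$. Both statements extend by continuity to all of $U_j$. Thus we have a smooth family of volume-preserving diffeomorphisms of the torus that take $D_\la$ to the distribution of a single wave.

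At $\la=\la_j$ we have $R_j=k_j(y)$. Hence {\it $dR_j$ vanishes nowhere and $R_j$ is uniformly distributed modulo $2\pi$}. In particular $\varphi_j$ has mean zero.

Make a unimodular change of basis in $\mathbb R^2$ so that $s_j=(1,0)$. Write $y(\la_j)=(t,r)$, $y_1=(t',r')$, $\nu=\la-\la_j$ and $f=f_j$. Then $k_j(y)=r$ and $\mu=(t+\nu t'+f(r)/\nu,\;r+\nu r')$, so $D_\la$ is spanned by
\begin{equation}\label{lax}
L_1=\partial_{t'}-\nu\partial_t,\qquad
L_2=\partial_{r'}+f'(r)\partial_t-\nu\partial_r .
\end{equation}
Put $Y_1=\partial_t$ and $Y_2=\partial_r$. The operators $L_1,Y_1$ commute with all four operators, and
\begin{equation}\label{P}
P=L_1Y_2-L_2Y_1=\partial_{t'}\partial_r-\partial_{r'}\partial_t-f'(r)\partial_t^2
\end{equation}
does not depend on $\nu$. Near $\nu=\infty$ we replace $L_A$ by $-L_A/\nu$ and $Y_A$ by $-L_A|_{\nu=0}$. The commutation properties and (\ref{P}) are unchanged.

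A covector $l=l_tt+l_rr+l_{t'}t'+l_{r'}r'$ has $Q(l)=l_{t'}l_r-l_{r'}l_t$ and $2B(k_j,l)=l_{t'}$. All our operators preserve the space of functions with Fourier spectrum in a given coset $l+\mathbb Zk_j$. If $l_{t'}\ne0$ and $\kappa=l_t^2/l_{t'}$, then for $q\in\mathbb Z$
\begin{equation}\label{eig}
P\,e^{i(l+qr+\kappa f(r))}=-Q(l+qk_j)\,e^{i(l+qr+\kappa f(r))}.
\end{equation}

\section{Resolvent of the recursion operator and periodic symmetries}
\label{sec-res}

In this section and the next the class is Diophantine and $k_1,\dots,k_N$ represent all its null lines. Let $u\in\cW$ and let $w$ be any real periodic function of mean zero. We shall show that $w$ is close to a function of the form (\ref{var}) when $\Box w$ is small. For $N=0$ this follows at once from (\ref{dio}) by Fourier series, so let $N\ge1$.

A smooth function of $(x,\la)$ that depends linearly on $w$ is called {\it negligible} if, locally in $\la$, each of its $C^n$ norms is at most $C\|\Box w\|_{n'}$ for some $n'$ and $C$ independent of $w$. The change of variables (\ref{y}) preserves this property.

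If $G$ is smooth and $\nu G$ is negligible, then $G$ is negligible. Indeed, the Taylor coefficients of $G$ in $\nu,\bar\nu$ at $\nu=0$ are among those of $\nu G$. After we subtract a Taylor polynomial of high order, division by $\nu$ is bounded by Taylor's formula with a loss of finitely many derivatives.

We solve (\ref{res}) approximately for $\la\in U_j$, working in the coordinates $y$. With $\beta_A=\partial w(L_A)$ the equation is $L_A\psi=\beta_A$. By (\ref{comp}),
\[
h=L_1\beta_2-L_2\beta_1=(d\partial w)(L_1,L_2)
\]
is negligible. We split every function into three parts according to the cosets of $\mathbb Zk_j$ in its Fourier spectrum, and solve for each part separately.

(a) {\it Cosets with no null vector.} Here $P$ is invertible and
\[
\|P^{-1}g\|_n\le C\|g\|_{n'} .
\]
Indeed, let $l$ be a shortest vector of the coset. Then $|\kappa|\le C|l|^{\tau+2}$ by (\ref{dio}), and all frequencies in the coset have length at least $|l|$. So multiplication by $e^{\pm i\kappa f}$ is bounded from the Sobolev space $H^{n(\tau+2)}$ to $H^n$, uniformly in the coset. By (\ref{dio}), division by the eigenvalues in (\ref{eig}) loses $\tau$ derivatives. Now put $\psi=P^{-1}(Y_2\beta_1-Y_1\beta_2)$. Then
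\begin{equation}\label{hom}
L_A\psi=\beta_A-Y_AP^{-1}h .
\end{equation}
For $A=1$ this follows from $PL_1\psi=Y_2L_1\beta_1-Y_1(L_2\beta_1+h)=P\beta_1-Y_1h$. For $A=2$ let $e=L_2\psi-\beta_2+Y_2P^{-1}h$. Using the case $A=1$ we get
\begin{align*}
Y_1e&=Y_2L_1\psi-P\psi-Y_1\beta_2+Y_1Y_2P^{-1}h=0,\\
L_1e&=L_2\beta_1-L_1\beta_2+(L_1Y_2-L_2Y_1)P^{-1}h=0 .
\end{align*}
So $Pe=0$ and $e=0$.

(b) {\it Cosets of $l=qk_m$ with $m\ne j$, $q\ne0$.} Here $l_{t'}=(\la_m-\la_j)l_t$, so $L_1$ is multiplication by $il_t(\la_m-\la)$. The number $|l_t|$ is bounded below because $B(k_j,k_m)\ne0$. Put $\psi=L_1^{-1}\beta_1$. Then $L_2\psi=\beta_2-L_1^{-1}h$.

(c) {\it Functions of $r$.} Here $L_1=0$, $L_2=-\nu\partial_r$ and $h=\nu\partial_r\beta_1$. So $\partial_r\beta_1$ is negligible. The means of $\beta_1,\beta_2$ are negligible too. Up to constant factors they are
\[
\int_X\partial w\wedge\Sigma(\la)\wedge\alpha,\qquad \alpha=dr'\ \mbox{ or }\ dt' .
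\]
The closed form $\alpha$ is the sum of a form that is constant in the coordinates $z$ and an exact form. The exact part gives a negligible contribution by (\ref{comp}). The constant part contributes nothing, since $\partial w\wedge\Omega=0$, $\partial w\wedge\bar\Omega=dw\wedge\bar\Omega$, $\partial w\wedge\omega\wedge dz^A=0$ and $\partial w\wedge\omega\wedge d\bar z^A=dw\wedge\omega\wedge d\bar z^A$. Hence $\psi=-\nu^{-1}\partial_r^{-1}\beta_2$ solves both equations up to negligible terms, where $\partial_r^{-1}$ discards the mean and integrates with mean zero. Near infinity, in the modified frame, the factors $-\nu$ are absent.

Adding the three parts we obtain local solutions of (\ref{res}), up to negligible errors, with mean zero. A partition of unity in $\la$ gives such a solution $\psi$ on all of $\mathbb{CP}^1$. It is smooth except at the points $\la_j$. Near $\la_j$ the product $(\la-\la_j)\psi$ is smooth. Its value at $\la_j$ comes from (c) alone, so it is a periodic function $G_j(R_j)$, with $\|G_j\|_n\le C\|w\|_{n'}$.

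The same splitting gives a uniqueness statement: {\it a smooth function $\chi$ of mean zero is negligible if $d\chi|_{D_\la}$ is negligible.} In (a) we use $P\chi=Y_2L_1\chi-Y_1L_2\chi$, in (b) we invert $L_1$, and in (c) we divide $L_2\chi$ by $\nu$. This also applies at a single non-real value of $\la$.

We use it twice. First, $\partial w$ vanishes on $D_i$ and equals $dw$ on $D_{-i}$. So $\psi(i)$ and $\psi(-i)-w$ are negligible. Second, in the fixed coordinates on $X$ the distribution $D_\la$ has local frames holomorphic in $\la$. Differentiating the approximate equation (\ref{res}) in $\bar\la$, we see that $\partial_{\bar\la}\psi$ is negligible away from the $\la_j$, and that $\partial_{\bar\la}[(\la-\la_j)\psi]$ is negligible near $\la_j$.

Now apply Stokes' theorem on $\mathbb{CP}^1$ to the form $\psi\,d\la/(1+\la^2)$. Its differential is a negligible term times a factor with simple poles, which is integrable. So the sum of its residues
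\[
\frac{\psi(i)-\psi(-i)}{2i}+\sum_j\frac{G_j(R_j)}{1+\la_j^2}
\]
is negligible. Thus $w-\sum_j2iG_j(R_j)/(1+\la_j^2)$ is negligible. Taking real parts and using (\ref{var}), we arrive at the following estimate.

{\it For every $w$ there is a variation $g$ of the profiles such that, for each $n$ and suitable $n'$ and $C$,}
\begin{equation}\label{est}
\|g\|_n\le C\|w\|_{n'},\qquad \|w-u'(f)g\|_n\le C\|\Box w\|_{n'} .
\end{equation}
In particular, (\ref{var}) gives all the periodic symmetries. By construction $n'$ depends only on $n$ and the class, and $C$ is uniform when $(f,R)$ runs through a sequence that converges in $C^\infty$.

\section{Classification of deformations of the flat metric}
\label{sec-class}

We first recover the profiles from the metric by means of the recursion operator. Let $u\in\cW$ and $t_j=(i+\la_j)/(i-\la_j)$. These numbers are distinct and different from $-1$. In terms of $\zeta=b/a$, formula (\ref{mu}) reads
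\[
\frac{\mu}{a}=x(i)+\zeta x(-i)+\sum_j\frac{(1+\zeta)^2\,s_j\varphi_j}{(i-\la_j)(1-\zeta t_j)} .
\]
The $(2,1)$-part of $d\mu\wedge\Sigma=0$ says that consecutive Taylor coefficients of $\mu/a$ are related by (\ref{rec}). Since the $\varphi_j$ have mean zero, these coefficients are exactly $\cR^nz$. In particular
\begin{equation}\label{vand}
\cR^nz=\sum_j t_j^{\,n-2}\,\frac{(1+t_j)^2}{i-\la_j}\,s_j\varphi_j,\qquad n\ge2 .
\end{equation}
Inverting a Vandermonde matrix, we express $\varphi_j$, then $x$, and then $R_j$ as linear combinations of the components of $z,\cR z,\dots,\cR^{N+1}z$. The coefficients depend only on the class.

For an arbitrary periodic $u$ we define $\hat\varphi_j(u)$, $\hat x(u)$ and $\hat R_j(u)$ as the real parts of the same combinations. They are continuous polynomial functions of $u$, and $\hat\varphi_j$, $\hat x-\xi$ and $\hat R_j-k_j$ are periodic. Let $\hat f_j(u)$ be the function of mean zero whose $q$th Fourier coefficient, $q\ne0$, is the mean of $\hat\varphi_je^{-iq\hat R_j}$ over $X$. If the $d\hat R_j$ vanish nowhere, integration by parts shows that these coefficients, and their derivatives with respect to $u$, decay faster than any power of $q$. So near such a point $\hat f$ takes smooth values and is locally Lipschitz from some $C^{n'}$ to each $C^n$. Because the phases are uniformly distributed,
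\begin{equation}\label{retr}
\hat f(u(f))=f .
\end{equation}

{\it The set $\cW$ is open in $\cM$.} Let $u$ run through a sequence in $\cM$ converging to $u(f^0)\in\cW$. Put $f=\hat f(u)$ and $w=u-u(f)$. Then $f\to f^0$ and $w\to0$ in $C^\infty$. We write $O_2$ for a term each of whose norms is bounded by $C\|w\|_{n'}^2$, for some $n'$, uniformly along the sequence. Both $u$ and $u(f)$ solve (\ref{cma}). So, with $\Box$ taken at $u(f)$,
\[
2\,\Box w\,\vol=-(i\partial\db w)^2=O_2 .
\]
By (\ref{est}), $w=u'(f)g+O_2$ with $g$ bounded linearly by $w$. Taylor's formula gives $u=u(f+g)+O_2$. Applying $\hat f$ and using (\ref{retr}), we get $f=f+g+O_2$. Hence $g=O_2$, and then $w=O_2$. For some $n$ the interpolation inequality now gives
\[
\|w\|_0\le C\|w\|_n^2\le C'\|w\|_0\|w\|_{2n}.
\]
Since $\|w\|_{2n}\to0$, we have $w=0$ from some point of the sequence on, that is, $u\in\cW$.

{\it The set $\cW$ is closed in $\cM$.} Take a sequence in $\cW$ converging to $u\in\cM$. By (\ref{vand}), its functions $x,\varphi_j,R_j$ converge in $C^\infty$. We must exclude breaking of the waves in the limit.

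Choose a constant $3$-form $\vartheta$ with $dk_j\wedge\vartheta=\vol$, and let $g\ge0$ be any $2\pi$-periodic function. The closed form $g(R_j)\,d\varphi_j=(gf_j')(R_j)\,dR_j$ is cohomologous to $dk_j$ times the mean of $gf_j'$. Therefore
\[
\Bigl|\int_0^{2\pi}gf_j'\,dr\Bigr|
=C_1\Bigl|\int_Xg(R_j)\,d\varphi_j\wedge\vartheta\Bigr|
\le C_2\int_Xg(R_j)\,\vol=C_3\int_0^{2\pi}g\,dr ,
\]
where the last step uses the uniform distribution of $R_j$. So $|f_j'|\le C_3$ along the sequence.

Next take $s_j=(1,0)$ and let $\tilde\mu=\mu-s_j\varphi_j/(\la-\la_j)$, so that $\tilde\mu^2(\la_j)=R_j$. Then
\[
\Sigma(\la_j)=\bigl(d\tilde\mu^1-f_j'(R_j)\,d\partial_\la\tilde\mu^2\bigr)\big|_{\la=\la_j}\wedge dR_j .
\]
The first factor is bounded, and the limit of $\Sigma(\la_j)$ is nowhere zero by (\ref{wedge}). So the limit of $dR_j$ is nowhere zero. Hence $\hat f$ is continuous at $u$ and the profiles converge in $C^\infty$. The limit of the maps $z\mapsto x$ preserves volume and is homotopic to the identity, so it is a diffeomorphism. Equations (\ref{phase})--(\ref{S}) pass to the limit, and $u\in\cW$.

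We have proved the main result.

{\it In a Diophantine class, the superpositions (\ref{phase})--(\ref{S}) of plane waves along the null lines of $\Gamma$ form an open and closed subset of the space of all smooth Ricci-flat K\"ahler metrics. In particular, they include the whole connected component of the flat metric. If $k_1,\dots,k_N$ are linearly independent, $f\mapsto u(f)$ is a homeomorphism from the star-shaped set (\ref{adm}) onto this component. If $N=0$, the flat metric is isolated.}

The closest earlier result of this type that we know is due to LeBrun and Mason \cite{lm}. They described all neutral self-dual conformal structures near the standard one on $S^2\times S^2$, where the null geodesics are closed and there are no small divisors. The use of a compatibility condition to solve an overdetermined small divisor problem approximately, as in (\ref{hom}), goes back to Moser \cite{mos}. Our openness argument follows the pattern of Hamilton's theorem on exact sequences \cite{ham}. However, (\ref{est}) is not a tame estimate, since $n'-n$ is unbounded. The explicit left inverse (\ref{retr}) is what allows us to do without an iteration.

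\section{Non-flat metrics on complex tori and their Killing vectors}
\label{sec-tori}

We first check that (\ref{dio}) is generic. Fix linearly independent primitive vectors $k_1,\dots,k_N\in\Gamma$, $0\le N\le4$, and consider the linear space of real quadratic forms $Q$ that vanish on them. In a rational basis that extends the $k_j$, this space is spanned by the products of distinct coordinates and the squares of the last $4-N$ coordinates. So each of the functionals $Q(l)$ and $B(k_j,l)$ in (\ref{dio}) is nonzero on it. These functionals have rational coefficients with bounded denominators, so their norms are bounded below. In any ball, the forms that violate (\ref{dio}) with $\tau=5$ therefore have measure at most $C\gamma\sum|l|^{-5}$. Hence almost every $Q$ in this space satisfies (\ref{dio}), with exactly the given null lines. The forms of signature $(2,2)$ make up a nonempty open subset, and each of them arises from a complex torus with an indefinite class by a choice of the coordinates $\xi$.

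On a fixed complex torus, $Q$ ranges over the indefinite Hermitian forms on the dual space, and the functional $Q(l)$ has norm comparable to $|l|^2$. The same count shows that almost every class is Diophantine with $N=0$.

Next we find the Killing vectors of a solution $u\in\cW$, in any class. The flow of a Killing vector $V$ on $X$ preserves the bundle spanned by $\omega$, $\mathrm{Re}\,\Omega$ and $\mathrm{Im}\,\Omega$, which is an eigenbundle of the Hodge star. So the Lie derivatives of these parallel forms are constant combinations of them. They are also exact, while the three cohomology classes are independent. Hence $V$ preserves $\Sigma(\la)$. For non-real $\la$, the functions $V\mu(\la)$ are then periodic and holomorphic for the complex structure defined by $D_\la$, so they are constant. Thus $Vx$ and $V\varphi_j$ are constant. At a maximum of $\varphi_j$ we see that $V\varphi_j=0$. By (\ref{phase}), $VR_j=k_j(Vx)$, so $k_j(Vx)=0$ whenever $f_j\ne0$.

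Conversely, a translation in $x$ that annihilates these $k_j$ preserves their phases, because the linearization of (\ref{phase}) is invertible. So it preserves (\ref{S}). Therefore {\it the dimension of the isometry group is $4-\mathrm{rank}\{k_j:f_j\ne0\}$.}

The metric is flat only if all the profiles vanish. Indeed, (\ref{S}) is the second heavenly form of Pleba\~nski \cite{pleb,dm}. In this form $p=\sum_js_j\varphi_j$ is the skew gradient of the potential with respect to $x_0$, and the curvature components are the third derivatives of $p$ with respect to $x_0$. If they vanish, the bounded function $p$ does not depend on $x_0$. All translations in $x_0$ are then Killing vectors, which forces every $f_j$ to vanish since $s_j\ne0$.

Now let $X$ be any complex $2$-torus. The directions of lattice vectors are dense. So an arbitrarily small change of an indefinite Hermitian form makes some nonzero vector of $\Gamma$ null, and the new class contains non-flat plane waves.

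One can also arrange three waves. Regard $\Gamma\otimes\mathbb R$ as a complex plane and choose a complex basis $k_1,k_2\in\Gamma$. A lattice lies in no real algebraic hypersurface, so there is $k_3=\alpha k_1+\beta k_2\in\Gamma$ with $\mathrm{Im}\,\alpha$, $\mathrm{Im}\,\beta$ and $\mathrm{Im}(\bar\alpha\beta)$ all nonzero. Take the Hermitian form $H$, linear in the first argument, with
\[
H(k_1,k_1)=H(k_2,k_2)=0,\qquad H(k_1,k_2)=i\bar\alpha\beta .
\]
It is indefinite, and $k_1,k_2,k_3$ are null and independent over $\mathbb R$. For $B=\mathrm{Re}\,H$ their mutual products are $-\mathrm{Im}(\bar\alpha\beta)$, $|\beta|^2\,\mathrm{Im}\,\alpha$ and $-|\alpha|^2\,\mathrm{Im}\,\beta$. So the $\la_j$ are distinct by (\ref{null}), and section \ref{sec-waves} applies to the primitive vectors on these lines. This answers Kamada's question.

{\it On every complex $2$-torus, a dense set of indefinite K\"ahler classes contains non-flat neutral hyper-K\"ahler metrics, and some class contains such metrics with a one-dimensional isometry group. In almost every class, however, the flat metric is isolated.}

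Finally, four independent waves leave no Killing vector. For example, take $\la_j=j$ and $s_j=(1,j^2)$ for $j=1,\dots,4$. The $k_j$ are independent, their determinant being of Vandermonde type, and we let them generate $\Gamma$. With $f_j=\epsilon\sin$ and $0<\epsilon<1/18$, condition (\ref{adm}) holds. The phases $R_j$ modulo $2\pi$ are then global coordinates on the torus, and $x$ is found from the linear equations
\begin{equation}\label{ex}
k_j(x)=R_j+\epsilon\sum_{m\ne j}(j+m)\sin R_m .
\end{equation}
So the hyper-K\"ahler forms (\ref{S}) have trigonometric polynomials in $R_1,\dots,R_4$ as their components. They define a Ricci-flat metric on $T^4$ with a discrete isometry group.

\section{Conclusion}

We have used the recursion operator of the complex Monge-Amp\`ere equation to study its periodic solutions in ultra-hyperbolic signature. In a Diophantine class, the resolvent of this operator on a superposition of plane waves has only simple poles, at the spectral values of the null lattice vectors. Its residues give all the periodic symmetries, and the powers of the operator recover the wave profiles. As a result, every Ricci-flat deformation of the flat metric in such a class, however large, is a superposition of plane waves. We have also obtained non-flat neutral hyper-K\"ahler metrics on every complex torus, and an explicit compact example without Killing vectors.

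The classification does not cover classes that violate (\ref{dio}). Among these are the classes of Petean's examples, in which a whole plane of lattice vectors is null. Whether $\cW=\cM$ in every Diophantine class remains open.

\end{document}
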